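\documentclass[reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, hyperref}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Bd}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rleq}{\trianglelefteq}
\newcommand{\supp}[1]{\mathrm{supp}(#1)}
\newcommand{\ratio}[2]{\mathrm{ratio}(#1,#2)}
\newcommand{\fabs}{\widehat{f}}

\begin{document}
\title[Stable Schur-Positivity]{Necessary and Sufficient Conditions\\ for Stable Schur-Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

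\begin{abstract}
Call a symmetric function stably Schur-positive if its product with some nonzero Schur-positive function is Schur-positive. We characterize the homogeneous symmetric functions with this property by a single inequality on the Edrei--Thoma specializations. The characterization comes with an explicit multiplier, and shows that the property is decidable. Its combinatorial core is a converse to McNamara's necessary conditions for Schur-positivity: the row overlap inequalities for skew shapes $A$ and $B$ hold if and only if the support of $s_A s_C$ contains that of $s_B s_C$, where $C$ is an explicit skew shape depending only on the number of boxes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given skew shapes $A$ and $B$, one would like to know when the difference $s_A - s_B$ of their skew Schur functions is Schur-positive. Many families of Schur-positive differences are known; see \cite{LPP07} and, for recent progress, \cite{CCPS26, LN26}. In the other direction McNamara \cite{McN08}, building on work of Reiner, Shaw and van Willigenburg \cite{RSV07}, found a general obstruction. If $s_A - s_B$ is Schur-positive, or if merely the support of $s_A$ contains that of $s_B$, then the row overlaps of $B$ dominate those of $A$. Equivalently, $B$ contains at least as many $k \times l$ rectangles as $A$, for all $k$ and $l$. He also observed that these conditions are not sufficient, the smallest example being $A = 311/1$ and $B = 22$, and he later proposed a converse in terms of quasisymmetric functions \cite{McN14}.

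We stay with the Schur basis, and start from the observation that this example is fragile. Although $s_A - s_B = s_{31} + s_{211} - s_{22}$ has a negative coefficient,
\[
s_1 (s_A - s_B) = s_{41} + 2 s_{311} + s_{2111}
\]
has none. Let us say that a symmetric function $f$ is \emph{stably Schur-positive} if $fh$ is Schur-positive for some nonzero Schur-positive $h$. Thus $f$ is a quotient of Schur-positive functions. For $f = s_A - s_B$, this says that one representation embeds in another once both are tensored with a suitable third representation.

Our goal is to determine exactly which functions are stably Schur-positive. For $f = \sum_\lambda c_\lambda s_\lambda$, put $\fabs = \sum_\lambda |c_\lambda| s_\lambda$. Our main result, Theorem~\ref{thm:main}, says that a homogeneous $f$ is stably Schur-positive if and only if there is a $\delta > 0$ such that
\[
f(\theta) \geq \delta \fabs(\theta)
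\]
for every specialization $\theta$ that is nonnegative on Schur functions. These specializations are listed explicitly by the Edrei--Thoma theorem. When the condition holds and $f$ has degree $n$, we can take $h$ to be any large power of $P_n \fabs$, where $P_n$ is the product of the Schur functions of all rectangles with at most $n$ boxes.

For skew shapes with $n$ boxes we can say more. McNamara's conditions hold if and only if the support of $s_A P_n^{N}$ contains that of $s_B P_n^{N}$, where $N = 4n^2$ (Corollary~\ref{cor:converse}). So his list is complete, in the sense that it implies every necessary condition for support containment that is unaffected by adjoining the same component to both shapes. Moreover, $(s_A - s_B)P_n^N$ is Schur-positive for large $N$ if the supremum of $s_B(\theta)/s_A(\theta)$ is less than $1$, while no multiplier works if it exceeds $1$ (Theorem~\ref{thm:skew}).

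The model for such results is P\'olya's theorem \cite{Pol28} on polynomials that acquire positive coefficients after multiplication, and its extensions by Handelman \cite{Han85, Han86}. For symmetric functions, Vershik and Kerov \cite{VK83} described the positive cone in the $K$-group of the infinite symmetric group, which amounts to allowing only the multipliers $s_1^N$. These do not suffice for our purposes; see Example~\ref{exa:needrects}. The closest earlier work is that of Fritz \cite{Fri22} on representations of $SU(d)$, where arbitrary multipliers are allowed but the number $d$ of variables is fixed. There, certain strict inequalities are shown to be sufficient and their weak versions necessary. Positivstellens\"atze of another kind, for nonnegativity in any number of variables, appear in \cite{DS26}. We borrow from Handelman and from Vershik and Kerov the strategy of studying the characters of an ordered ring. The new ingredient that makes it work for infinitely many variables is Theorem~\ref{thm:rich}, which determines the support of a large class of skew shapes exactly.

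We should be clear that we do not characterize Schur-positivity without a multiplier, and that we give no bound on $N$ in Theorems~\ref{thm:skew} and~\ref{thm:main}. After the preliminaries of Section~\ref{sec:prelims}, we treat supports in Section~\ref{sec:support} and positivity in Section~\ref{sec:main}. In Section~\ref{sec:specialcases}, we apply the results to products of Schur functions, to ratios of Toeplitz minors and to powers of skew Schur functions, and we show that stable Schur-positivity is decidable.

\section{Preliminaries}\label{sec:prelims}

Standard facts about symmetric functions can be found in \cite{Mac95}.

\subsection{Skew shapes and their rectangles}
We identify boxes with elements of $\N^2$, numbering rows and columns from $0$, and we order $\N^2$ componentwise. A partition $\nu$ is then a finite order ideal. Its row lengths are $\nu_1 \geq \nu_2 \geq \cdots$, so $\nu_k$ is the length of the row numbered $k-1$. A skew shape is the difference of two partitions. We write $A \ast B$ for the skew shape obtained by placing $B$ strictly northeast of $A$.

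For a skew shape $A$ and $q = (k,l) \in \N^2$, let
\[
A^q = \{ c \in A : c - q \in A\} \mbox{\ \ \ and\ \ \ } \rho_q(A) = |A^q|.
\]
Then $A^q$ is a skew shape and an order filter of $A$, and $(A^q)^r = A^{q+r}$. For a partition $\nu$, we have $\nu^q = \nu \cap (q + \N^2)$. Let $R_q$ denote the rectangle with $k+1$ rows and $l+1$ columns. The boxes of $A^q$ are the southeast corners of the copies of $R_q$ inside $A$, so $\rho_q(A)$ is the number denoted $\mathrm{rects}_{k+1,l+1}(A)$ in \cite{McN08}. In particular, $\rho_0(A) = |A|$ and $\rho_q(A \ast B) = \rho_q(A) + \rho_q(B)$.

\begin{definition}
We write $A \rleq B$ if $|A| = |B|$ and $\rho_q(A) \leq \rho_q(B)$ for all $q$.
\end{definition}

By \cite[Proposition~3.6]{McN08}, for shapes of equal size this is equivalent to dominance of all the row overlap partitions of $A$ by those of $B$.

We let $Q(A)$ be the order ideal $\{q : \rho_q(A) > 0\}$, and we put
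\[
Q_n = \{(k,l) \in \N^2 : (k+1)(l+1) \leq n\}.
\]
Note that $Q(A) \subseteq Q_n$ if every connected component of $A$ has at most $n$ boxes.

\subsection{Symmetric functions}
Let $\Lambda$ be the algebra of symmetric functions over $\R$, with the inner product making the Schur functions orthonormal. The \emph{support} $\supp{f}$ is the set of $\nu$ with $\langle f, s_\nu\rangle \neq 0$, and $\supp{A}$ means $\supp{s_A}$. We call $f$ Schur-positive if all $\langle f, s_\nu \rangle$ are nonnegative. Recall that $s_{A \ast B} = s_A s_B$. For a finite order ideal $Q \subseteq \N^2$, we define
\[
P_Q = \prod_{q \in Q} s_{R_q},
\]
which is a skew Schur function, and we abbreviate $P_{Q_n}$ to $P_n$.

\begin{theorem}[{\cite[Corollary~3.10]{McN08}}]\label{thm:mcn}
If $\supp{A} \supseteq \supp{B}$, then $A \rleq B$. In particular, $A \rleq \nu$ for every $\nu \in \supp{A}$.
\end{theorem}

The coproduct of $\Lambda$ is the algebra homomorphism given by $\Delta(s_A) = \sum_B s_{A \setminus B} \otimes s_B$, summed over the order filters $B$ of $A$. For $q = (k,l)$, let $I_q$ be the span of those $s_\nu$ with $q \in \nu$. By a theorem of Berele and Regev \cite{BR87}, $I_q$ is the kernel of the homomorphism
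\begin{equation}\label{equ:super}
\Lambda \to \R[x_1, \ldots, x_k, y_1, \ldots, y_l], \qquad s_A \mapsto \sum_B s_{A \setminus B}(x)\, s_{B^t}(y),
\end{equation}
where $B^t$ is the transpose of $B$. A term of this sum is nonzero exactly when $B \supseteq A^{(k,0)}$ and $B^{(0,l)}$ is empty. Hence
\begin{equation}\label{equ:hook}
s_A \notin I_q \mbox{\ \ if and only if\ \ } \rho_q(A) = 0.
\end{equation}

\subsection{Positive specializations}
A \emph{positive specialization} is an algebra homomorphism $\theta : \Lambda \to \R$, written $f \mapsto f(\theta)$, with $s_\nu(\theta) \geq 0$ for all $\nu$. The Edrei--Thoma theorem \cite{Edr52, Tho64} states that these are exactly the homomorphisms given on the power sums by
\begin{equation}\label{equ:thoma}
p_1(\theta) = \gamma + \sum_i \alpha_i + \sum_i \beta_i, \qquad
p_a(\theta) = \sum_i \alpha_i^a + (-1)^{a-1} \sum_i \beta_i^a \quad (a \geq 2),
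\end{equation}
for nonnegative parameters $\gamma, \alpha_1, \beta_1, \alpha_2, \beta_2, \ldots$ with finite sum. We write $\theta + \theta'$ for $(\theta \otimes \theta') \circ \Delta$, and $\eps\theta$ for the result of multiplying all parameters by $\eps$. We call $\theta$ \emph{strict} if $s_\nu(\theta) > 0$ for all $\nu$. This is the case whenever $\gamma > 0$, so every positive specialization is a limit of strict ones.

\subsection{Ordered algebras}
Let $\Bd$ be a commutative $\R$-algebra, and let $\Bd_+$ be a subset that contains the nonnegative reals and is closed under addition and multiplication. A \emph{character} is an algebra homomorphism $\Bd \to \R$ that is nonnegative on $\Bd_+$. We will use the following classical result; see \cite{Kri64} or \cite[Chapter~5]{Mar08}.

\begin{theorem}\label{thm:krivine}
Suppose that for each $x \in \Bd$ there is a $c \in \R$ with $c + x \in \Bd_+$. If $x \in \Bd$ satisfies $\varphi(x) > 0$ for every character $\varphi$, then $x \in \Bd_+$.
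\end{theorem}

\section{Sufficient conditions for support containment}\label{sec:support}

We first look at what happens when some of the inequalities in Theorem~\ref{thm:mcn} are equalities. Consider a chain $Z = \{0 = q_0 < q_1 < \cdots < q_m\}$ in $\N^2$, and put $d_i = q_{i+1} - q_i$. The \emph{layers} of a skew shape $A$ are
\[
A^{[i]} = A^{q_i} \setminus A^{q_{i+1}} \quad (0 \leq i < m) \mbox{\ \ \ and\ \ \ } A^{[m]} = A^{q_m}.
\]
The $i$th layer of a partition becomes a partition when translated by $-q_i$, and we will regard it as one. Let
\[
\Lambda_Z = \Lambda/I_{d_0} \otimes \cdots \otimes \Lambda/I_{d_{m-1}} \otimes \Lambda .
\]
By \eqref{equ:super}, $\Lambda_Z$ embeds in a polynomial ring, so it is a domain. Its \emph{standard basis} consists of the tensors $s_{\mu^0} \otimes \cdots \otimes s_{\mu^m}$ with $d_i \notin \mu^i$ for $i < m$. We grade $\Lambda_Z$ by giving such a tensor the \emph{weight} $(w_1, \ldots, w_m)$, where $w_i = |\mu^i| + \cdots + |\mu^m|$. The iterated coproduct gives a homomorphism $\Delta_Z : \Lambda \to \Lambda_Z$. Finally, set
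\[
L(A) = s_{A^{[0]}} \otimes \cdots \otimes s_{A^{[m]}} \mbox{\ \ \ and\ \ \ } w(A) = (\rho_{q_1}(A), \ldots, \rho_{q_m}(A)).
\]
Clearly $L(A \ast B) = L(A) L(B)$. As $\nu$ ranges over partitions, the $L(\nu)$ are distinct standard basis elements.

The next lemma is in the spirit of the factorization of Littlewood--Richardson coefficients on the faces of the Horn cone \cite{KTT09}.

\begin{lemma}\label{lem:layers}
For any skew shape $A$, the element $L(A)$ is nonzero and has weight $w(A)$. Every term of $\Delta_Z(s_A) - L(A)$ has weight strictly greater than $w(A)$ in the componentwise order. Furthermore,
\begin{equation}\label{equ:layers}
L(A) = \sum_{\nu :\, w(\nu) = w(A)} \langle s_A, s_\nu \rangle\, L(\nu).
\end{equation}
\end{lemma}

\begin{proof}
The terms of $\Delta_Z(s_A)$ are indexed by chains $A = B_0 \supseteq B_1 \supseteq \cdots \supseteq B_m$ of order filters. Such a chain contributes $s_{B_0 \setminus B_1} \otimes \cdots \otimes s_{B_{m-1} \setminus B_m} \otimes s_{B_m}$, of weight $(|B_1|, \ldots, |B_m|)$. By \eqref{equ:hook}, the contribution is nonzero exactly when $\rho_{d_i}(B_i \setminus B_{i+1}) = 0$ for all $i < m$. As $B_{i+1}$ is a filter, this says that $B_{i+1} \supseteq B_i^{d_i}$. By induction $B_i \supseteq A^{q_i}$ for all $i$, and the chain $B_i = A^{q_i}$ does qualify. This proves the first two assertions.

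Now apply $\Delta_Z$ to the Schur expansion of $s_A$. Every $\nu \in \supp{A}$ has $w(\nu) \geq w(A)$ by Theorem~\ref{thm:mcn}, so taking the part of weight $w(A)$ gives \eqref{equ:layers}.
\end{proof}

We record what this says about specializations. Suppose that $\theta_0, \ldots, \theta_m$ are positive specializations, with $\theta_i$ vanishing on $I_{d_i}$ for $i < m$. For $\eps = (\eps_1, \ldots, \eps_m) \in \R_{>0}^m$, put
\[
\theta_\eps = \theta_0 + \eps_1 \theta_1 + \eps_1\eps_2 \theta_2 + \cdots + \eps_1 \cdots \eps_m \theta_m .
\]
Then, as $\eps \to 0$,
\begin{equation}\label{equ:asymptotics}
s_A(\theta_\eps) = \eps^{w(A)} \big( (\theta_0 \otimes \cdots \otimes \theta_m)(L(A)) + o(1) \big).
\end{equation}

Not every standard basis element has the form $L(\nu)$, since the layers need not fit together. They do fit when there is room to spare, in the following sense.

\begin{definition}
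A partition $\nu$ has \emph{gaps of size $G$} at $(k,l)$ if
\[
k = 0 \mbox{\ \ or\ \ } \nu_k \geq \max(\nu_{k+1}, l) + G,
\]
and the corresponding condition holds with rows and columns interchanged.
\end{definition}

\begin{lemma}\label{lem:gaps}
Suppose that $\nu$ has gaps of size $G$ at every element of $Z$.
\begin{enumerate}
\item[(a)] For $i < m$, the layer $\nu^{[i]}$ contains every partition $\mu$ with $|\mu| \leq G$ and $d_i \notin \mu$.
\item[(b)] Let $\mu^0, \ldots, \mu^m$ be partitions with $d_i \notin \mu^i$ for $i < m$. If they differ from $\nu^{[0]}, \ldots, \nu^{[m]}$ in fewer than $G$ boxes altogether, then they are the layers of a partition.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $d_i = (a,b)$. The gaps at $q_{i+1}$ show that the first $a$ rows and the first $b$ columns of $\nu^{[i]}$ have length at least $G$. Each box of $\mu$ lies in one of these rows or columns, and has both coordinates less than $G$.

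For (b), let $\kappa$ be the union of the translates $\mu^i + q_i$. If $\kappa$ is not a partition, then by symmetry we may assume that some box $c \in \kappa$ has a box $c' \in \N^2 \setminus \kappa$ directly above it. Say $c \in \mu^i + q_i$, where $q_i = (k,l)$. Since $\mu^i$ is a partition, we must have $c = (k,j)$ with $k \geq 1$ and $j \geq l$. Also $(k,j') \in \kappa$ for $l \leq j' \leq j$. The boxes $(k-1,j')$ with $j' \geq l$ all lie above the same elements of $Z$ in the order on $\N^2$, so they belong to the region of a single layer. Hence $(k-1,j') \notin \kappa$ for $j' \geq j$. It follows that $\kappa$ and $\nu$ differ in every column $j'$ with $\max(\nu_{k+1}, l) \leq j' < \nu_k$. There are at least $G$ such columns, a contradiction.
\end{proof}

We next explain the role of rectangles: they force the nearly tight inequalities to lie on a chain, and they create gaps there.

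\begin{lemma}\label{lem:chain}
Let $Q \subseteq Q_n$ be an order ideal and let $M \geq 4n^2$. Suppose that a skew shape $C$ has at least $M$ connected components equal to $R_q$ for each non-maximal $q \in Q$. Let $\nu$ be a partition with $\rho_q(\nu) \geq \rho_q(C)$ for all $q$. Then
\[
\{ q \in Q : \rho_q(\nu) - \rho_q(C) \leq n^2 \}
\]
is a chain, and $\nu$ has gaps of size $M - 2n^2$ at each of its elements.
\end{lemma}

\begin{proof}
For any skew shape $A$, the number of nonempty columns of $A^q$ is
\[
b_q(A) = \rho_q(A) - \rho_{q + (1,0)}(A).
\]
It is a weakly decreasing function of $q$, and it is additive over components.

Suppose that our set contains $(k,l')$ and $(k',l)$ with $k < k'$ and $l < l'$. Consider
\[
\partial = \rho_{(k,l)} + \rho_{(k',l')} - \rho_{(k,l')} - \rho_{(k',l)} = \sum_{i=k}^{k'-1} \big( b_{(i,l)} - b_{(i,l')} \big).
\]
This is nonnegative on every skew shape and equals $1$ on $R_{(k,l)}$. As $(k,l)$ is non-maximal in $Q$, we get $\partial(C) \geq M$, and so $\partial(\nu) \geq M - 2n^2 \geq 2n^2$. But $\partial(\nu)$ counts the boxes of $\nu$ in $[k,k') \times [l,l')$, of which there are fewer than $n^2$. So the set is a chain.

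Now let $(k,l)$ belong to the set, with $k \geq 1$, and consider
\[
\partial' = \rho_{(k-1,l)} - 2\rho_{(k,l)} + \rho_{(k+1,l)} = b_{(k-1,l)} - b_{(k,l)}.
\]
This too is nonnegative on every skew shape, and it equals $1$ on $R_{(k-1,l)}$. As before, $\partial'(\nu) \geq M - 2n^2 > 0$. Since $\partial'(\nu) = \max(\nu_k, l) - \max(\nu_{k+1}, l)$, this is the required gap between rows. Columns are handled by transposing.
\end{proof}

\begin{definition}
A skew shape $A$ is \emph{$n$-rich} if each of its connected components has at most $n$ boxes and, for each non-maximal $q \in Q(A)$, at least $4n^2$ of its components are equal to $R_q$.
\end{definition}

We can now prove that, for these shapes, McNamara's inequalities describe the support completely. For comparison, the statistics $\rho_{(k,0)}$ alone describe products of determinantal ideals \cite{DEP80}.

\begin{theorem}\label{thm:rich}
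If $A$ is $n$-rich, then $\supp{A}$ is the set of all partitions $\nu$ with $A \rleq \nu$. Consequently, for every skew shape $B$, we have $\supp{A} \supseteq \supp{B}$ if and only if $A \rleq B$.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:mcn}, it is enough to show that $A \rleq \nu$ implies $\nu \in \supp{A}$. We use induction on the number of components, the empty shape being trivial. Let $Q = Q(A)$, and choose a component $D$ of $A$ that contains $R_q$ for some maximal $q \in Q$. Let $C$ consist of the other components. Then $C$ is $n$-rich, and it satisfies the hypothesis of Lemma~\ref{lem:chain} with $M = 4n^2$. By induction, it suffices to find a partition $\kappa$ with $C \rleq \kappa$ and $\nu \in \supp{\kappa \ast D}$.

Let $Z$ be the chain given by Lemma~\ref{lem:chain}. It contains $0$ because $|D| \leq n$, and $\nu$ has gaps of size $2n^2 > n$ along it. We claim that each layer $\nu^{[i]}$ contains some $\mu^i \in \supp{D^{[i]}}$. For $i < m$, this follows from Lemma~\ref{lem:gaps}(a), since $s_{D^{[i]}} \notin I_{d_i}$.

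For $i = m$, write $\pi = \nu^{[m]}$ and $E = D^{[m]}$. Let $d = (k,l)$, where $\pi$ has exactly $k$ rows and $l$ columns of length at least $n$. If $\rho_d(E) = 0$, then by \eqref{equ:hook} some element of $\supp{E}$ does not contain $d$, and this element fits inside $\pi$. So suppose that $\rho_d(E) > 0$, which gives $q_m + d \in Q$. All rows and columns of $\pi^d$ are shorter than $n$, so $\rho_{q_m + d}(\nu) \leq n^2$. Thus $q_m + d \in Z$, forcing $d = 0$ and $|\pi| \leq n^2$. The same reasoning now shows that $\rho_r(E) = 0$ for every $r \neq 0$. Therefore $E$ consists of isolated boxes, and $\supp{E}$ contains all partitions of size $|E|$. Since $|E| = \rho_{q_m}(D) \leq |\pi|$, one of them fits inside $\pi$. This proves the claim.

Choose $\kappa^i \in \supp{\nu^{[i]}/\mu^i}$ for each $i$. Then $\kappa^i \subseteq \nu^{[i]}$ and $\langle s_{\kappa^i} s_{D^{[i]}}, s_{\nu^{[i]}} \rangle > 0$. We have removed $|D| \leq n$ boxes in all, so by Lemma~\ref{lem:gaps}(b) the $\kappa^i$ are the layers of a partition $\kappa \subseteq \nu$. By construction $w(\nu) = w(\kappa \ast D)$, and $L(\nu)$ appears in $L(\kappa)L(D)$. By \eqref{equ:layers}, $\nu \in \supp{\kappa \ast D}$.

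It remains to check that $C \rleq \kappa$. The sizes agree. For $q \in Z$, we have $\rho_q(\kappa) = \rho_q(\nu) - \rho_q(D) \geq \rho_q(C)$. For $q \in Q \setminus Z$, we have $\rho_q(\kappa) \geq \rho_q(\nu) - n \geq \rho_q(C)$. For $q \notin Q$, we have $\rho_q(C) = 0$.
\end{proof}

Any skew shape can be made rich by adjoining rectangles, and this gives the promised converse. For skew shapes of equal size, define
\[
\ratio{A}{B} = \sup_{\theta \text{ strict}} \frac{s_B(\theta)}{s_A(\theta)}\ .
\]

\begin{corollary}\label{cor:converse}
Let $A$ and $B$ be skew shapes with $|A| = |B| \leq n$. Let $Q$ be an order ideal with $Q(A) \subseteq Q \subseteq Q_n$, and let $N \geq 4n^2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $A \rleq B$;
\item[(b)] $\supp{s_A P_Q^N} \supseteq \supp{s_B P_Q^N}$;
\item[(c)] $\supp{s_A h} \supseteq \supp{s_B h}$ for some nonzero Schur-positive $h$;
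\item[(d)] $\ratio{A}{B}$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $s_A P_Q^N$ is the skew Schur function of an $n$-rich shape, (a) implies (b) by Theorem~\ref{thm:rich}. Obviously (b) implies (c). If (c) holds, then $(c s_A - s_B)h$ is Schur-positive for some $c$, and so $\ratio{A}{B} \leq c$.

Assume (d), and fix $q = (k,l) \neq 0$. Let $\theta_0$ be the specialization obtained from \eqref{equ:super} by setting all variables equal to $1$, and let $\theta_1$ be strict. By \eqref{equ:asymptotics} for the chain $\{0,q\}$, the quotient $s_B(\theta_\eps)/s_A(\theta_\eps)$ is asymptotic to a positive multiple of $\eps^{\rho_q(B) - \rho_q(A)}$. As $\theta_\eps$ is strict, the exponent must be nonnegative.
\end{proof}

\begin{example}\label{exa:needrects}
Powers of $s_1$ cannot replace powers of $P_Q$. Let $A = 22 \ast 111$ and $B = 322$, so that $A \rleq B$. We have $s_A = s_{331} + s_{3211} + s_{22111}$. The partition $(N+3,2,2)$ lies in $\supp{s_B s_1^N}$, but it contains no element of $\supp{A}$, so it is missing from $\supp{s_A s_1^N}$ for every $N$.
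\end{example}

\section{Necessary and sufficient conditions for stable Schur-positivity}\label{sec:main}

We now pass from supports to coefficients. Fix a nonempty finite order ideal $Q$ and a nonzero homogeneous Schur-positive function $g$, and write $P = P_Q$. Let $\K = \Lambda[1/(Pg)]$, and let $\K_+$ be the set of fractions $h/(Pg)^N$ with $h$ Schur-positive. This set is closed under sums and products, and it contains $s_{R_q}^{-1}$ for $q \in Q$. For $x, y \in \K$, write $x \leq y$ if $y - x \in \K_+$. The set
\[
\Bd = \{ x \in \K : -c \leq x \leq c \mbox{ for some } c \in \R\}
\]
is a subalgebra of $\K$, and Theorem~\ref{thm:krivine} applies to it with $\Bd_+ = \Bd \cap \K_+$. Every element of $\Bd$ is bounded as a function on the strict specializations. Our task is to show that the characters of $\Bd$ behave like limits of specializations.

The rectangles provide convenient coordinates. The matrix $(\rho_q(R_r))_{q,r \in Q}$ is unitriangular, so there are unique Laurent monomials $t_q$ in the functions $s_{R_r}$ such that
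\begin{equation}\label{equ:t}
s_{R_r} = \prod_{q \in Q} t_q^{\rho_q(R_r)} \mbox{\ \ for all $r \in Q$}.
\end{equation}
For example, $t_0 = s_1$ and $t_{(0,1)} = s_2/s_1^2$. For any skew shape $A$, put
\[
t^A = \prod_{q \in Q} t_q^{\rho_q(A)} \mbox{\ \ \ and\ \ \ } u_A = s_A / t^A .
\]
Then $t_q^{\pm 1}$ and $u_A$ lie in $\K_+$, and $u_{A \ast B} = u_A u_B$. Also $u_{R_r} = 1$ for $r \in Q$. The Schur expansion of $s_A$ becomes
\begin{equation}\label{equ:expand}
u_A = \sum_{\nu \in \supp{A}} \langle s_A, s_\nu \rangle\, u_\nu \prod_{q \in Q \setminus \{0\}} t_q^{\rho_q(\nu) - \rho_q(A)},
\end{equation}
where all the exponents are nonnegative by Theorem~\ref{thm:mcn}.

\begin{lemma}\label{lem:bounded}
\begin{enumerate}
\item[(a)] We have $t_q \in \Bd$ for $q \in Q \setminus \{0\}$, and $u_A \in \Bd$ for every skew shape $A$.
\item[(b)] If $Q(A) \subseteq Q$, then $u_A \geq c$ for some real $c > 0$.
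\item[(c)] If $q, r \in Q$ are incomparable, then $1 \in t_q \Bd + t_r \Bd$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:converse}, with $n$ sufficiently large,
\begin{equation}\label{equ:compare}
A \rleq B \mbox{\ and\ } Q(A) \subseteq Q \mbox{\ \ imply\ \ } s_B \leq c\, s_A \mbox{\ for some $c > 0$}.
\end{equation}
Any Laurent monomial $\prod_q t_q^{a_q}$ can be written as $s_E/s_{E'}$, where $E$ and $E'$ are $\ast$-products of rectangles indexed by $Q$, and $\rho_q(E) - \rho_q(E') = a_q$ for $q \in Q$. For the monomial $t_q$ with $q \neq 0$, we have $E' \rleq E$, so $t_q \in \Bd$. For the monomial $t^A$, we have $u_A = s_{A \ast E'}/s_E$ and $E \rleq A \ast E'$, so $u_A \in \Bd$. If $Q(A) \subseteq Q$, then also $A \ast E' \rleq E$, and \eqref{equ:compare} gives (b).

For (c), take $C$ with $s_C = P^N$ and $N$ large. By Lemma~\ref{lem:chain}, no $\nu \in \supp{C}$ has both $\rho_q(\nu) = \rho_q(C)$ and $\rho_r(\nu) = \rho_r(C)$. So every term in the expansion \eqref{equ:expand} of $u_C = 1$ lies in $t_q \Bd$ or in $t_r \Bd$.
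\end{proof}

Let $\varphi$ be a character of $\Bd$. By Lemma~\ref{lem:bounded}(c), the set
\[
Z = \{0\} \cup \{ q \in Q \setminus \{0\} : \varphi(t_q) = 0 \}
\]
is a chain $0 = q_0 < \cdots < q_m$, and we use the notation of Section~\ref{sec:support} for it.

\begin{proposition}\label{pro:characters}
There are positive specializations $\theta_0, \ldots, \theta_m$ such that $P(\theta_\eps) > 0$ for small $\eps$ and, as $\eps \to 0$,
\begin{itemize}
\item $u_A(\theta_\eps) \to \varphi(u_A)$ for every skew shape $A$;
\item $t_q(\theta_\eps) \to \varphi(t_q)$ for every $q \in Q \setminus \{0\}$;
\item $t_{q_i}(\theta_\eps)/\eps_i \to 1$ for $1 \leq i \leq m$.
\end{itemize}
\end{proposition}

\begin{proof}
For a skew shape $A$, define
\[
\Phi(A) = \varphi(u_A) \prod_{q \in Q \setminus Z} \varphi(t_q)^{\rho_q(A)} \geq 0.
\]
Then $\Phi(A \ast B) = \Phi(A)\Phi(B)$, and $\Phi(R_r) > 0$ for $r \in Q$. Applying $\varphi$ to \eqref{equ:expand} gives
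\[
\Phi(A) = \sum_{\nu :\, w(\nu) = w(A)} \langle s_A, s_\nu \rangle\, \Phi(\nu).
\]
Let $\Lambda'$ be the span in $\Lambda_Z$ of the elements $L(\nu)$, and let $\Theta : \Lambda' \to \R$ be the linear map with $\Theta(L(\nu)) = \Phi(\nu)$. Comparison with \eqref{equ:layers} shows that $L(A) \in \Lambda'$ and $\Theta(L(A)) = \Phi(A)$ for every $A$. Hence $\Lambda'$ is a subalgebra and $\Theta$ is a homomorphism.

We wish to extend $\Theta$ to all of $\Lambda_Z$. Let $C$ be a shape with $s_C = P$, so that $\Theta(L(C)) > 0$, and let $x$ be a standard basis element. By \eqref{equ:layers} and Lemma~\ref{lem:chain}, $L(C)^N$ is a nonnegative combination of elements $L(\nu)$ in which the gaps of $\nu$ along $Z$ tend to infinity with $N$. Multiplication by $x$ adds a fixed number of boxes to the layers of $\nu$. By Lemma~\ref{lem:gaps}(b), for large $N$ the product $x L(C)^N$ is therefore a nonnegative combination of elements $L(\kappa)$. So the formula
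\[
\Theta(x) = \Theta\big(x L(C)^N\big) / \Theta(L(C))^N
\]
extends $\Theta$ to a homomorphism $\Lambda_Z \to \R$ that is nonnegative on the standard basis. Its restrictions to the tensor factors are positive specializations $\theta_0, \ldots, \theta_m$, with $\theta_i$ vanishing on $I_{d_i}$ for $i < m$.

Now \eqref{equ:asymptotics} reads
\begin{equation}\label{equ:realize}
s_A(\theta_\eps) = \eps^{w(A)} (\Phi(A) + o(1)).
\end{equation}
In particular, $P(\theta_\eps) > 0$. Put $\tau_0 = 1$ and $\tau_{q_i} = \eps_i$ for $i \geq 1$, and put $\tau_q = \varphi(t_q)$ for $q \in Q \setminus Z$. Since $u_{R_r} = 1$, \eqref{equ:realize} says that $s_{R_r}(\theta_\eps)$ is asymptotic to $\prod_q \tau_q^{\rho_q(R_r)}$ for each $r \in Q$. By \eqref{equ:t} and unitriangularity, $t_q(\theta_\eps)/\tau_q \to 1$ for all $q \in Q$. This gives the last two assertions, and the first follows on dividing \eqref{equ:realize} by $t^A(\theta_\eps)$.
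\end{proof}

This is already enough for differences of skew Schur functions.

\begin{theorem}\label{thm:skew}
Let $A$ and $B$ be nonempty skew shapes of equal size, let $Q \supseteq Q(A)$ be a finite order ideal, and let $c \in \R$. If $c > \ratio{A}{B}$, then
\[
(c\, s_A - s_B) P_Q^N \mbox{\ is Schur-positive for all large $N$}.
\]
If $c < \ratio{A}{B}$, then $c\, s_A - s_B$ is not stably Schur-positive.
\end{theorem}

\begin{proof}
The second assertion follows by evaluating at a strict specialization. For the first, take $g = 1$. By Corollary~\ref{cor:converse} we have $A \rleq B$, so
\[
x = \frac{c\, s_A - s_B}{t^A} = c\, u_A - u_B \prod_{q \in Q \setminus \{0\}} t_q^{\rho_q(B) - \rho_q(A)}
\]
lies in $\Bd$. For any character $\varphi$, Proposition~\ref{pro:characters} and Lemma~\ref{lem:bounded}(b) give
\[
\varphi(x) = \lim_{\eps \to 0} x(\theta_\eps) \geq (c - \ratio{A}{B})\, \varphi(u_A) > 0.
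\]
By Theorem~\ref{thm:krivine}, $x \in \K_+$, and hence $c\, s_A - s_B \in \K_+$.
\end{proof}

For a general symmetric function, the relative speeds at which the $\eps_i$ tend to $0$ will matter. We control them with a standard fact about toric varieties.

\begin{lemma}\label{lem:toric}
Let $\Gamma \subseteq \Z^m$ be a finitely generated monoid, and let $\chi$ be a homomorphism from $\Gamma$ to the multiplicative monoid $[0,\infty)$. Then there is a sequence of points $\eps \in \R_{>0}^m$ along which $\eps^v \to \chi(v)$ for all $v \in \Gamma$.
\end{lemma}

\begin{proof}
Let $F = \{v \in \Gamma : \chi(v) > 0\}$. The function $\log \chi$ on $F$ extends to a linear functional $\ell$ on $\R^m$. If $v \in \Gamma$ lies in the rational span of $F$, then $av + v' = v''$ for some integer $a > 0$ and some $v', v'' \in F$, so $v \in F$. By Gordan's theorem of the alternative, applied modulo the span of $F$, some linear functional $\xi$ vanishes on $F$ and is positive on the generators outside $F$. Define $\eps$ by $\eps^v = \exp(\ell(v) - j\xi(v))$ and let $j \to \infty$.
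\end{proof}

We have now assembled everything needed for our main result.

\begin{theorem}\label{thm:main}
Let $f = \sum_\lambda c_\lambda s_\lambda$ be nonzero and homogeneous of degree $n \geq 1$, and let $\fabs = \sum_\lambda |c_\lambda| s_\lambda$. The following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is stably Schur-positive;
\item[(b)] there is a $\delta > 0$ such that $f(\theta) \geq \delta \fabs(\theta)$ for every positive specialization $\theta$;
\item[(c)] $f \cdot (P_n \fabs\,)^N$ is Schur-positive for all large $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a).

To show that (b) implies (c), take $Q = Q_n$ and $g = \fabs$. Then $f/\fabs \in \Bd$. For $\lambda \in \supp{f}$, let $y_\lambda = t^\lambda/\fabs \in \K_+$. Since $u_\lambda y_\lambda = s_\lambda/\fabs \leq 1/|c_\lambda|$, Lemma~\ref{lem:bounded}(b) shows that $y_\lambda \in \Bd$.

Let $\varphi$ be a character, with $Z$ and $\theta_\eps$ as in Proposition~\ref{pro:characters}. Because $\sum_\lambda |c_\lambda| u_\lambda y_\lambda = 1$, there is a $\mu \in \supp{f}$ with $\varphi(y_\mu) > 0$. Extend $\varphi$ to the algebra $\Bd'$ obtained from $\Bd$ by inverting $y_\mu$ and the $t_q$ with $q \in Q \setminus Z$. For $\lambda \in \supp{f}$, the element
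\[
z_\lambda = \prod_{i=1}^m t_{q_i}^{\rho_{q_i}(\lambda) - \rho_{q_i}(\mu)} = \frac{y_\lambda}{y_\mu} \prod_{q \in Q \setminus Z} t_q^{\rho_q(\mu) - \rho_q(\lambda)}
\]
lies in $\Bd'$ and has $\varphi(z_\lambda) \geq 0$. Apply Lemma~\ref{lem:toric} to the monoid generated by the unit vectors and the vectors $w(\lambda) - w(\mu)$, with $\chi(v) = \varphi(\prod_i t_{q_i}^{v_i})$. Since $\chi$ vanishes on the unit vectors, the resulting sequence $\eps$ tends to $0$. Along it, $z_\lambda(\theta_\eps) \to \varphi(z_\lambda)$ by the last assertion of Proposition~\ref{pro:characters}.

Both $f/t^\mu$ and $\fabs/t^\mu$ are polynomials in the $u_\lambda$, the $z_\lambda$, and the $t_q^{\pm 1}$ with $q \in Q \setminus Z$. So their values at $\theta_\eps$ converge to their values under $\varphi$. As $\varphi(\fabs/t^\mu) = 1/\varphi(y_\mu)$ is positive, $\fabs(\theta_\eps)$ is eventually positive, and along our sequence
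\begin{equation}\label{equ:limit}
\varphi(f/\fabs\,) = \lim f(\theta_\eps)/\fabs(\theta_\eps).
\end{equation}
We have not yet used (b). It tells us that this limit is at least $\delta$, so Theorem~\ref{thm:krivine} gives $f/\fabs \in \K_+$, which is (c).

It remains to show that (a) implies (b). Suppose that $fh = h'$ with $h$ and $h'$ Schur-positive and nonzero. Passing to a homogeneous component, we may assume that $h$ is homogeneous. Take $g = 1$ and $Q = Q_{\deg h'}$. If (b) fails, then there are strict specializations $\theta^{(j)}$ with $s_1(\theta^{(j)}) = 1$ and
\begin{equation}\label{equ:bad}
f(\theta^{(j)}) < \fabs(\theta^{(j)})/j .
\end{equation}
By Lemma~\ref{lem:bounded}(a), we may pass to a subsequence along which every $t_q(\theta^{(j)})$ converges. Let $Z$ consist of $0$ and those $q$ for which the limit is $0$. By Lemma~\ref{lem:bounded}(c), $Z$ is a chain $0 = q_0 < \cdots < q_m$. Put $\eps_i = t_{q_i}(\theta^{(j)})$, where $j$ is large enough that all $\eps_i < 1$. We write $\asymp$ for equality up to positive factors that are bounded above and below independently of $j$. By Lemma~\ref{lem:bounded}(a) and (b),
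\[
s_\lambda(\theta^{(j)}) \asymp \eps^{w(\lambda)} \mbox{\ \ whenever $|\lambda| \leq \deg h'$}.
\]

For nonzero $F \in \Lambda$, let $\|F\|$ be the maximum of $\eps^{w(\lambda)}$ over $\lambda \in \supp{F}$. By Lemma~\ref{lem:layers} and the linear independence of the $L(\lambda)$, this is also the maximum of $\eps^w$ over the weights $w$ that occur in $\Delta_Z(F)$. Since $\Lambda_Z$ is a domain, it follows that $\|fh\| = \|f\| \|h\|$. As $h'$, $\fabs$ and $h$ are Schur-positive, we obtain
\[
f(\theta^{(j)})\, h(\theta^{(j)}) = h'(\theta^{(j)}) \asymp \|h'\| = \|f\| \|h\| \asymp \fabs(\theta^{(j)})\, h(\theta^{(j)}).
\]
This contradicts \eqref{equ:bad}.
\end{proof}

\begin{example}
We return to $A = 311/1$ and $B = 22$. In terms of power sums,
\[
s_A - 3 s_B = p_1 p_3 - p_2^2 .
\]
By \eqref{equ:thoma} and the Cauchy--Schwarz inequality, this is nonnegative at every positive specialization. It vanishes at the strict specialization whose only nonzero parameter is $\gamma = 1$. Thus $\ratio{A}{B} = 1/3$, and $(c\, s_A - s_B)(s_1 s_2 s_{11})^N$ is Schur-positive for large $N$ whenever $c > 1/3$. For $c = 1/3$, condition (b) fails and no multiplier works. So the margin $\delta$ in Theorem~\ref{thm:main} cannot be dropped.
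\end{example}

\section{Special Cases}\label{sec:specialcases}

\subsection{Products of Schur functions and ratios of minors}

For a partition $\lambda$, the $k$th row overlap partition is the tail $(\lambda_k, \lambda_{k+1}, \ldots)$. Applying Corollary~\ref{cor:converse} to shapes with two straight components, we obtain a converse to \cite[Corollary~4.4]{McN08}. Here $\cup$ denotes the union of multisets of parts, and dominance is the comparison of all partial sums.

\begin{corollary}
Let $\lambda$, $\mu$, $\sigma$ and $\tau$ be partitions with $|\lambda| + |\mu| = |\sigma| + |\tau| = n$, and let $N \geq 4n^2$. Then $\supp{s_\lambda s_\mu P_n^N} \supseteq \supp{s_\sigma s_\tau P_n^N}$ if and only if
\[
(\sigma_k, \sigma_{k+1}, \ldots) \cup (\tau_k, \tau_{k+1}, \ldots) \mbox{\ \ dominates\ \ } (\lambda_k, \lambda_{k+1}, \ldots) \cup (\mu_k, \mu_{k+1}, \ldots)
\]
for all $k \geq 1$.
\end{corollary}

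Corollary~\ref{cor:converse} can also be read as a statement about total positivity. By the Jacobi--Trudi identity, the strict specializations correspond to the infinite unitriangular Toeplitz matrices whose minors are all positive, apart from those forced to vanish by triangularity. Each product of such minors has the form $s_A(\theta)$. Rescaling $\theta$ shows that a bounded ratio $s_B(\theta)/s_A(\theta)$ must have $|A| = |B|$. So we have the following.

\begin{corollary}
A ratio $s_B(\theta)/s_A(\theta)$ of products of minors is bounded on the totally positive unitriangular Toeplitz matrices if and only if $A \rleq B$.
\end{corollary}

The possible orders of magnitude of the minors of such matrices are the subject of Rietsch's tropical Edrei theorem \cite{Rie25}, to which the chains in Proposition~\ref{pro:characters} are closely related.

\subsection{Powers of skew Schur functions}

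When $A$ already has the relevant rectangles among its components, we get Schur-positivity with no multiplier. This is an analogue, in infinitely many variables, of the asymptotic containment theorem of \cite{Fri22}.

\begin{corollary}
Let $A$ and $B$ be nonempty skew shapes of equal size, and suppose that every rectangle contained in $A$ also occurs as a connected component of $A$. If $\ratio{A}{B} < 1$, then $s_A^N - s_B^N$ is Schur-positive for all large $N$. If $\ratio{A}{B} > 1$, then it is Schur-positive for no $N \geq 1$.
\end{corollary}

\begin{proof}
The second assertion is immediate. For the first, write $F \leq_s F'$ when $F' - F$ is Schur-positive, and choose $c$ with $\ratio{A}{B} < c < 1$. By hypothesis, $s_A$ is the product of $P_{Q(A)}$ and a skew Schur function. So Theorem~\ref{thm:skew} gives an $M \geq 4|A|^2$ with $s_B s_A^M \leq_s c\, s_A^{M+1}$. Iterating, $s_B^N s_A^M \leq_s c^N s_A^{N+M}$ for all $N$. Now $s_A^M$ comes from an $|A|$-rich shape, and $A \rleq B$ by Corollary~\ref{cor:converse}. By Theorem~\ref{thm:rich}, $s_B^M \leq_s K s_A^M$ for some $K > 0$. Therefore
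\[
s_B^{N+M} \leq_s K s_B^N s_A^M \leq_s K c^N s_A^{N+M},
\]
and $Kc^N \leq 1$ for large $N$.
\end{proof}

\subsection{Deciding stable Schur-positivity}

The definition of stable Schur-positivity places no bound on the multiplier, and condition (b) of Theorem~\ref{thm:main} involves infinitely many parameters. Nevertheless, together they yield an algorithm. Let $\Omega_r$ be the set of positive specializations with $\alpha_i = \beta_i = 0$ for $i > r$.

\begin{lemma}\label{lem:finite}
For every positive specialization $\theta$ and every $n \geq 2$, some element of some $\Omega_r$ agrees with $\theta$ in all degrees up to $n$.
\end{lemma}

\begin{proof}
We may assume that $\theta$ has infinitely many nonzero parameters and, by symmetry, infinitely many nonzero $\alpha_i$. As these tend to $0$, we can select $n-1$ of them with distinct values $a_1, \ldots, a_{n-1}$. The map $(a_j) \mapsto (\sum_j a_j^2, \ldots, \sum_j a_j^n)$ has nonzero Jacobian at this point.

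For small $\eta > 0$, delete all the $\alpha_i$ and $\beta_i$ that are less than $\eta$, and let $\sigma$ be their sum. This changes each of $p_2, \ldots, p_n$ by at most $\eta\sigma$. By the inverse function theorem, we can restore these values by changing the $a_j$ by $O(\eta\sigma)$. The net effect is to decrease $p_1$ by $\sigma - O(\eta\sigma)$, which is positive when $\eta$ is small. We restore $p_1$ by increasing $\gamma$.
\end{proof}

\begin{corollary}
There is an algorithm that decides whether a given homogeneous symmetric function with rational coefficients is stably Schur-positive.
\end{corollary}

\begin{proof}
Let $f$ be nonzero of degree $n \geq 2$, the other cases being trivial. For $r = 1, 2, \ldots$, we carry out two tests. The first asks whether $f \cdot (P_n \fabs\,)^r$ is Schur-positive. The second asks whether, for every $\delta > 0$, some $\theta \in \Omega_r$ has $f(\theta) < \delta \fabs(\theta)$. The latter is a first-order statement about the reals, so it is decidable by Tarski's theorem. By Theorem~\ref{thm:main}, the first test succeeds for some $r$ exactly when $f$ is stably Schur-positive, and in that case the second never succeeds.

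Suppose that $f$ is not stably Schur-positive, and take $Q = Q_n$ and $g = \fabs$. By Theorem~\ref{thm:krivine}, some character has $\varphi(f/\fabs\,) \leq 0$. By \eqref{equ:limit}, $f(\theta_\eps)/\fabs(\theta_\eps)$ then has a nonpositive limit along a suitable sequence. Use Lemma~\ref{lem:finite} to replace each of $\theta_0, \ldots, \theta_m$ by a specialization with finitely many nonzero parameters. This does not change $f(\theta_\eps)$ or $\fabs(\theta_\eps)$, and it puts all the $\theta_\eps$ in a single $\Omega_r$. The second test succeeds for this $r$.
\end{proof}

\end{document}
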